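\documentclass[aps,prd,amssymb,eqsecnum,nofootinbib]{revtex4-1}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\md}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator*{\ext}{ext}

\begin{document}

\title{Towards the all-order post-Newtonian binding energy of two-point-mass systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Circular orbits of two nonspinning point masses are treated at arbitrary post-Newtonian (PN) order. For every time-local, Lorentz-invariant action that is polynomial in the masses, these orbits are shown to follow from a single gauge-invariant potential, whose $n$PN coefficient has degree at most $n/2$ in the symmetric mass ratio $\nu$. The bound is sharp. In general relativity it yields closed formulas, valid for all $n$, for the coefficients of $\nu^{n-1}$ and $\nu^{n-2}$ and for the logarithmic coefficient of $\nu^{n-3}$ in the $n$PN binding energy. These do not depend on how conservative and dissipative effects are separated. The remaining part of the $\nu^{n-3}$ coefficient is derived for all $n\ge7$ under one explicit assumption on the far-zone action. With this assumption only the nonlogarithmic coefficients of $\nu^2$ and $\nu^3$ remain undetermined at the 7PN order.
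\end{abstract}

\maketitle

\section{Introduction}

The post-Newtonian (PN) expansion describes compact binaries analytically for any mass ratio. Its basic invariant is the energy of circular orbits as a function of their angular frequency $\Omega$,
\begin{equation}
\label{Ex}
E=Mc^2-\frac{\mu c^2x}{2}\sum_{n\ge0}e_n x^n,\qquad
e_n=\sum_k e_{n,k}\,\nu^k,\qquad x\equiv\Big(\frac{GM\Omega}{c^3}\Big)^{2/3}.
\end{equation}
Logarithms of $x$ enter at the 4PN order and half-integer $n$ at the 5.5PN order. From a partial 4PN Hamiltonian, Jaranowski and Sch\"afer \cite{JS12} obtained the two highest coefficients $e_{4,4}$ and $e_{4,3}$. The 4PN dynamics has since been completed \cite{JS13,DJS14,MBBF18,FPRS19}. The 5PN and 6PN orders were first fixed up to a few numbers \cite{BDG19,BDG20}, and these have now been computed in specified prescriptions for the radiative terms \cite{BMMS22,PR26,LMWZ,FLXYZ,SixPN}. Scattering has reached order $G^5$ \cite{D26,B26}, and the static potential is known to much higher orders \cite{Br26,LY26,LMWZ}.

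Beyond the 6PN order the knowledge of Eq.\ \eqref{Ex} is partial. Black-hole perturbation theory gives $e_{n,0}$ and $e_{n,1}$ \cite{KOW15}. The 7PN logarithms and the leading logarithms are known \cite{BFLS20}. K\"alin and Porto \cite{KP20} found $e_{n,n}$ for all $n$ from the dynamics linear in $G$. The next powers of $\nu$ are in principle encoded, order by order, in post-Minkowskian results, but we know of no all-order formula for them.

Here we classify the circular orbits of all local Lorentz-invariant actions that are polynomial in the masses. We deduce $e_{n,n-1}$, $e_{n,n-2}$ and the logarithmic part of $e_{n,n-3}$ for all $n$. We also derive the rest of $e_{n,n-3}$, but only under an assumption that we have not proved; it is stated in Sec.\ \ref{results}. Since $\nu\le1/4$, the new terms are numerically small. Their use is to reduce the number of unknowns at every order and to provide exact checks on future calculations.

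The idea of exploiting polynomiality in the masses comes from the scattering problem \cite{D20,BDG19}. We apply it directly to the action restricted to circular motion, a restriction used in Refs.\ \cite{FU06,LMWZ,FLXYZ}. That a high power of $\nu$ isolates the common acceleration of the two bodies was noticed, for a 6PN term, in Ref.\ \cite{LMWZ}. The removal of terms by shifts of the worldlines follows Ref.\ \cite{DS91}.

Our notation is as follows. The label $a=1,2$ refers to the bodies, $M\equiv m_1+m_2$, $\mu\equiv m_1m_2/M$, $\nu\equiv\mu/M$, and $\delta\equiv(m_1-m_2)/M$, so that $\delta^2=1-4\nu$. The total energy is $E$ and the angular momentum is $J$. From now on $G=c=1$. We define $j\equiv J/(\mu M)$ and $\ve\equiv(M^2-E^2)/(\mu M)$. All series are formal, $[\zeta^n]$ extracts a coefficient, and ``ext'' denotes the stationary value on the Newtonian branch.

\section{The Fokker action approach}
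\label{fokker}

We use the standard framework of PN theory: harmonic gauge, dimensional regularization, and the split of the action into a near-zone (potential) part and a far-zone part \cite{GR06,FPRS19}. We take as given that the poles cancel in observables. Formulas are written for space dimension $d=3$. For general $d$, $m_a/r$ becomes a multiple of $m_a/r^{d-2}$ and numerical coefficients become meromorphic in $d$; the arguments are unchanged.

\subsection{Local actions on circular orbits}

We call an action \emph{local} if it is symmetric in the body labels and has the form
\begin{equation}
\label{action}
S=-\sum_a m_a\int\md\tau_a+\sum_{p,p'\ge1}m_1^p\,m_2^{p'}\int\md\tau_1\,r^{1-p-p'}\,\Phi_{pp'}.
\end{equation}
The integrand is evaluated in the inertial frame in which body 1 is momentarily at rest, and $r\mathbf n$ is the separation in that frame. Each $\Phi_{pp'}$ is a power series in the quantities $r^{k-1}\md^k\mathbf x_a/\md t^k$, $k\ge1$, with coefficients polynomial in $\mathbf n$. It is invariant under rotations, reflections and time reversal, and $\Phi_{11}=1+\cdots$.

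The near-zone action of general relativity is local in this sense. Each of its diagrams is Poincar\'e invariant and carries a definite monomial in the masses. Its expansion in time derivatives can therefore be made in the rest frame of one of its vertices on worldline 1. Diagrams attached to only one worldline are scaleless and vanish.

Let the bodies rotate with frequency $\Omega$ at radii $r_1$ and $r_2$ on opposite sides of an axis. The action per unit time is then a function $L(r_1,r_2,\Omega)$. By symmetry its stationary points in $r_1,r_2$ are the circular orbits, and there
\begin{equation}
F\equiv E-\Omega J=-L,\qquad J=\partial L/\partial\Omega .
\end{equation}
Put $r=r_1+r_2$, $v_a=\Omega r_a$, $v=v_1+v_2$, and
\begin{equation}
z_a=\sqrt{1-v_a^2},\qquad \alpha_a=\frac{v\,v_a}{z_a^2},\qquad u_a=\frac{m_a}{r}.
\end{equation}
Thus $\alpha_a/r$ is the proper acceleration of body $a$. From $1+\alpha_a=(1+v_1v_2)/z_a^2$ one gets
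\begin{equation}
\label{ids}
\frac{z_2^2}{z_1^2}=\frac{1+\alpha_1}{1+\alpha_2},\qquad
\frac{v^2}{z_1^2}=\alpha_1+\alpha_2\frac{z_2^2}{z_1^2}.
\end{equation}

In the rest frame of body 1, with Cartesian coordinates $X,Y$ in the orbital plane, the two worldlines are integral curves of the Killing field
\begin{equation}
\partial_t+\frac{\alpha_1}{r}(X\partial_t+t\,\partial_X)+\frac{\beta}{r}(X\partial_Y-Y\partial_X),\qquad \beta=\frac{v}{z_1^2}.
\end{equation}
They pass through $X=0$ and $X=r$ at $t=Y=0$. Hence all arguments of $\Phi_{pp'}$ are power series in $\alpha_1$ and $\beta$, and invariance under $Y\to-Y$ leaves only even powers of $\beta$. By Eq.\ \eqref{ids}, $\beta^2=\alpha_1^2+v^2/z_1^2$ and $z_2/z_1$ are power series in $\alpha_1,\alpha_2$. It follows that
\begin{equation}
\label{Lred}
L=-m_1z_1-m_2z_2+\frac{z_1+z_2}{2}\,\frac{m_1m_2}{r}\,\Phi(\alpha_1,\alpha_2,u_1,u_2),
\end{equation}
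where $\Phi$ is a power series, symmetric in the labels, with $\Phi(0)=1$.

\subsection{Reduction to one potential}

We now show that a change of the variables $r_1,r_2$ removes $\alpha_1$ and $\alpha_2$ from $\Phi$. The operators $\mathcal D_a\equiv r\,\partial/\partial r_a$, taken at fixed $\Omega$, satisfy
\begin{equation}
\mathcal D_1\ln z_1=-\alpha_1,\qquad
\mathcal D_1\alpha_1=\alpha_1+2\alpha_1^2+\frac{v^2}{z_1^2},\qquad
\mathcal D_1\alpha_2=\alpha_2,\qquad \mathcal D_1u_a=-u_a,
\end{equation}
and likewise for $1\leftrightarrow2$. They map power series in $\alpha_a,u_a$ to power series without lowering the total degree. In particular
\begin{equation}
\label{eom}
\mathcal D_1L=m_1z_1\big(\alpha_1-u_2+\text{terms of degree}\ge2\big).
\end{equation}

Suppose that the terms of $\Phi$ of degree below $N\ge1$ are free of the $\alpha_a$. Write the part of degree $N$ as
\begin{equation}
\label{split}
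\phi(u_1,u_2)+(\alpha_1-u_2)\chi_1+(\alpha_2-u_1)\chi_2 .
\end{equation}
Here $\phi$ is symmetric, and $\chi_1,\chi_2$ are polynomials of degree $N-1$, which can be chosen to go into each other under $1\leftrightarrow2$. Substitute
\begin{equation}
r_1\to r_1-r\,u_2\chi_1,\qquad r_2\to r_2-r\,u_1\chi_2 .
\end{equation}
Since $m_1u_2=m_2u_1=m_1m_2/r$, Eq.\ \eqref{eom} shows that the linear change of $L$ cancels the last two terms of \eqref{split}. Apart from this it alters $\Phi$ only at degrees above $N$.

A $k$th derivative of $L$ that involves $\partial/\partial r_a$ equals $m_az_a/r^k$ times a series without constant term. The $k$th Taylor term of the substitution therefore preserves the form \eqref{Lred}, and it alters $\Phi$ only at degrees $\ge kN$. This completes the induction on $N$. The stationary value $F(\Omega)$ is unchanged at each step.

We have arrived at $L=-\sum_a(m_a-U/2)z_a$, where $U$ is $m_1m_2/r$ times a symmetric power series in $u_1,u_2$. A symmetric homogeneous polynomial of degree $n$ in the masses is $M^n$ times a polynomial in $\nu$ of degree at most $n/2$. Setting $M=1$ from here on,
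\begin{equation}
\label{U}
U(r)=\nu\sum_{n\ge0}\frac{V_n}{r^{n+1}},\qquad V_0=1,\qquad V_n=\sum_{k\le n/2}V_{n,k}\,\nu^k .
\end{equation}
Stationarity in $r_1-r_2$ makes the two momenta equal in magnitude, with common value $J/r$. Thus \emph{the circular orbits of every local action are those of the Hamiltonian}
\begin{equation}
\label{H}
H=\sqrt{\Big(m_1-\frac U2\Big)^2+\frac{J^2}{r^2}}+\sqrt{\Big(m_2-\frac U2\Big)^2+\frac{J^2}{r^2}},
\end{equation}
\emph{with a potential of the form \eqref{U}.}

Solving $H=E$ for $J$ gives
\begin{equation}
\label{master}
\mathcal J^2\equiv\frac{4E^2J^2}{E^2-\delta^2}=\ext_r\;r^2\big[E^2-(1-U)^2\big].
\end{equation}
This is a Legendre transformation. Its inverse is $r^2=\md\mathcal J^2/\md E^2$, $U=1-(E^2-\mathcal J^2/r^2)^{1/2}$. So $U(r)$ is gauge invariant, and these formulas define it from $J(E)$ even when the action is not local.

The bound in Eq.\ \eqref{U} is sharp. Any such $U$ is realized by the local action $-\sum_a\int(m_a-U/2)\,\md\tau_a$, with $r$ measured in the rest frame of body $a$. First-order perturbation of the Newtonian orbit shows that $e_n$ equals $\frac23(1-2n)V_n$ plus a polynomial in $\nu,V_1,\dots,V_{n-1}$. Hence, \emph{for local actions the $e_{n,k}$ with $k\le n/2$ are independent, and they determine all the others.}

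\subsection{The far zone}
\label{far}

Since each $e_n$ is a polynomial in $\nu$, its highest coefficients are isolated by the formal limit $\delta\to\infty$ at fixed $\nu x$. In this limit $e_{n,k}$ contributes to $F$ at order $\nu^{k-n}$. Let $w\equiv(v_1-v_2)/2$ be the velocity of the midpoint. The Newtonian values $v=x^{1/2}$ and $w=-\delta\,v/2$ give the scalings
\begin{equation}
w=O(1),\qquad v,\ u_a=O(\delta^{-1}),\qquad m_a=O(\delta),\qquad \Omega=O(\delta^{-3}).
\end{equation}

Consider a near-zone term, either in $L$ or in a vertex that couples the binary to fields of wavelength $1/\Omega$. It is a mass $m_a$, times $k$ factors $u_1$ or $u_2$, times $l\ge0$ factors $v$, times a series in $w$. It is therefore $O(\delta^{1-k-l})$. The terms with $k=l=0$ describe two free particles placed at the midpoint, so they add up to a multiple of $m_1+m_2=1$. Hence $L$ and all vertices are $O(1)$, and their leading parts have $k+l\le1$. The leading stationary point is nondegenerate, because the Newtonian Hessian in $(w,v)$ has determinant $3\nu$.

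A classical far-zone diagram with $K$ such vertices carries $K-1$ powers of $G$. By dimensional analysis it is $O(\Omega^{K-1})=O(\delta^{-3(K-1)})$. The diagram with $K=2$ is purely dissipative. Conservative effects start with $K=3$ and with the second iteration of $K=2$, both of order $\nu^{-3}$. The various definitions of the conservative dynamics can differ only from this order on. In general relativity we therefore have
\begin{equation}
\label{GR}
V_{n,k}=0\qquad\text{for}\qquad k>\max(n/2,\;n-3).
\end{equation}

The logarithms obey a stronger bound. In $d$ dimensions the far-zone terms of order $\nu^{-3}$ carry an extra factor $(\Omega r)^{2(d-3)}$ relative to the near-zone terms of the same PN order. Thus
\begin{equation}
V_{n,n-3}=V^{\rm near}_n(d)+V^{\rm far}_n(d)\,\big(r^{2-d}\big)^{d-3}.
\end{equation}
This must be finite at $d=3$ for all $r$. So $V_n^{\rm far}$ has at most a simple pole, opposite to that of $V_n^{\rm near}$, and the residue is the coefficient of the logarithm. By Eq.\ \eqref{U}, $V_n^{\rm near}=0$ for $n\ge7$. Hence \emph{$V_{n,n-3}$ contains no $\ln r$ for $n\ge7$.}

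\section{Results}
\label{results}

We introduce $\zeta\equiv\nu\ve=1-E^2$ and expand in $1/\nu$ at fixed $\zeta$. Along circular orbits we find
\begin{align}
\label{ej}
\ve j^2=1&+\Big(\frac94-2\zeta\Big)\frac{\zeta}{\nu}
+\Big[\frac{81}{16}+\Big(\frac{41\pi^2}{32}-\frac{233}{6}\Big)\zeta
+\Big(\frac{227}{6}-\frac{41\pi^2}{32}\Big)\zeta^2-4\zeta^3\Big]\frac{\zeta^2}{\nu^2}
\nonumber\\
&+\frac{R(\zeta)\ln\ve+W(\zeta)}{\nu^3}+O(\nu^{-4}),
\qquad R(\zeta)=-\frac{16}{5}\zeta^4(1-\zeta)(4-5\zeta),
\end{align}
where $W$ is a power series. The terms displayed are exact in $\zeta$, that is, to all PN orders. The remainder may contain logarithms.

To derive Eq.\ \eqref{ej}, put $y\equiv\nu/r$. By Eq.\ \eqref{GR},
\begin{equation}
U=y+\frac{y^2(A+By)}{\nu}+\frac{y^3q(y)}{\nu^2}+\frac{U_3(y)}{\nu^3}+\cdots,
\end{equation}
with $A=V_{1,0}$, $B=V_{2,1}$, and $q(y)=V_{2,0}+V_{3,1}y+V_{4,2}y^2$. Equation \eqref{master} becomes
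\begin{equation}
\frac{\ve j^2}{1-\ve/4}=\frac{\zeta}{1-\zeta}\,\ext_y\Psi=1+\sum_{i\ge1}\frac{\Pi_i}{\nu^i},\qquad
\Psi\equiv\frac{2U-U^2-\zeta}{y^2}=\sum_{i\ge0}\frac{\Psi_i}{\nu^i}.
\end{equation}
The function $\Psi_0$ is stationary at $y=\zeta$, where $\Psi_0''=-2/\zeta^3$ and $\Psi_0'''=12/\zeta^4$. With $\kappa\equiv A+2B\zeta$, the stationary point is shifted by $y_1/\nu$, where $y_1=\zeta^3(B-\kappa)$. The first three corrections to the stationary value are
\[
\Psi_1,\qquad \Psi_2+\tfrac12\Psi_1'y_1,\qquad
\Psi_3+\Psi_2'y_1+\tfrac12\Psi_1''y_1^2+\tfrac16\Psi_0'''y_1^3 .
\]
Each is divisible by $1-\zeta$, and with $q=q(\zeta)$ one gets
\begin{subequations}
\label{Pi}
\begin{align}
\Pi_1&=2\zeta(A+B\zeta),\\
\Pi_2&=2\zeta^2q+\zeta^3(B^2\zeta-\kappa^2),\\
\Pi_3&=2U_3(\zeta)/\zeta+2\zeta^4\big[(B-2\kappa)q+\zeta(B-\kappa)q'\big]
+2\zeta^5(B-\kappa)(B^2\zeta-\kappa^2-B\zeta\kappa).
\end{align}
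\end{subequations}

To pass to the frequency we use $\Omega=\md E/\md J$. It gives $x=\ve\,(EQ)^{-2/3}$, with $Q\equiv(1-2\ve\,\partial_\ve)\sqrt{\ve j^2}$. Lagrange inversion then yields
\begin{equation}
\label{lag}
e_n=\frac{1}{n+1}\,[\ve^n]\,(1-\nu\ve)^{s}\,Q^{2(n+1)/3},\qquad s\equiv\frac{2n-1}{6}.
\end{equation}
The formula also holds for a perturbation with a noninteger power of $\ve$. Differentiating with respect to that power shows that, at order $\nu^{-3}$, $\ln\ve$ in $Q$ is to be replaced by $\ln x+\frac13\ln(1-\zeta)$.

The five constants in $\Pi_1$ and $\Pi_2$ are fixed by five known numbers \cite{JS12,JS13}:
\begin{equation}
\label{input}
e_{1,0}=-\frac34,\quad e_{2,0}=-\frac{27}{8},\quad e_{2,1}=\frac{19}{8},\quad
e_{3,1}=\frac{34445}{576}-\frac{205\pi^2}{96},\quad
e_{4,2}=-\frac{498449}{3456}+\frac{3157\pi^2}{576}.
\end{equation}
They give
\begin{equation}
A=\frac54,\quad B=-1,\quad V_{2,0}=\frac{91}{32},\quad
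V_{3,1}=\frac{41\pi^2}{64}-\frac{1813}{96},\quad V_{4,2}=\frac{191}{12}-\frac{41\pi^2}{64},
\end{equation}
and hence the first line of Eq.\ \eqref{ej}. By Sec.\ \ref{far} and the absence of logarithms below the 4PN order, $R$ is a combination of $\zeta^4$, $\zeta^5$ and $\zeta^6$. It is fixed by the coefficients of $\ln x$ in $e_{4,1}$, $e_{5,2}$ and $e_{6,3}$, which are $448/15$, $-656/5$ and $32384/135$ \cite{BFLS20}. This establishes Eq.\ \eqref{ej}.

Writing $Q=1+\sum_iQ_i/\nu^i$, we have
\begin{equation}
Q_1=-\frac98\zeta+3\zeta^2,\qquad
Q_2=-\frac{729}{128}\zeta^2+\Big(\frac{2195}{24}-\frac{205\pi^2}{64}\Big)\zeta^3
+\Big(\frac{287\pi^2}{64}-\frac{1547}{12}\Big)\zeta^4+18\zeta^5 .
\end{equation}
Define $c_{n,k}\equiv(-1)^{n-k}\binom{s}{n-k}$, which vanishes for $k>n$. Equation \eqref{lag} then gives, for every integer $n$,
\begin{subequations}
\label{closed}
\begin{align}
e_{n,n}&=\frac{c_{n,0}}{n+1},\\
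e_{n,n-1}&=-\frac34\,c_{n,1}+2\,c_{n,2},\\
e_{n,n-2}&=\Big(\frac{27s}{32}-\frac{243}{64}\Big)c_{n,2}
+\Big(\frac{2195}{36}-\frac{205\pi^2}{96}-\frac{9s}{2}\Big)c_{n,3}
+\Big(\frac{287\pi^2}{96}-\frac{1547}{18}+6s\Big)c_{n,4}+12\,c_{n,5},\\
\frac{\partial e_{n,n-3}}{\partial\ln x}&=\frac{448}{15}\,c_{n,4}-\frac{432}{5}\,c_{n,5}+\frac{176}{3}\,c_{n,6}.
\end{align}
\end{subequations}
The first line is the series of Ref.\ \cite{KP20}.

These formulas can be tested on coefficients that were not used as input. At $n=4$ they give $e_{4,4}=77/31104$ and $e_{4,3}=301/1728$, the two coefficients of Ref.\ \cite{JS12}. At $n=6$ they give
\begin{equation}
e_{6,6}=\frac{2717}{6718464},\qquad e_{6,5}=\frac{5159}{248832},\qquad
e_{6,4}=-\frac{28754891}{373248}+\frac{272855\pi^2}{124416}.
\end{equation}
These agree with Table II of Ref.\ \cite{FLXYZ}, whose entries are $-e_{6,k}/2$. At $n=7$ the last line of Eq.\ \eqref{closed} gives $-289666/1215$. This agrees with Eq.\ (4.8) of Ref.\ \cite{BFLS20}, where it was computed from the 3PN multipole moments.

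It remains to find $W$. This requires more than power counting, and we make the following assumption.

\emph{Assumption T.} Up to shifts of the worldlines and far-zone terms of order $G^3$, the conservative action is the sum of the covariant tail action \eqref{tail} and an action of the form \eqref{action}, in which $\ln r$ may appear.

In words, the mass tail is the only term nonlocal in time at this order, and the chosen conservative dynamics respects Lorentz invariance and polynomiality in the masses. A split of this kind underlies Refs.\ \cite{BDG19,BDG20}. The memory and angular-momentum couplings were found to be instantaneous at lowest order in Ref.\ \cite{FS20}. We have no proof for all multipoles. \emph{Equations \eqref{W}--\eqref{e74} depend on Assumption T; the other results of this Section do not.}

Under this assumption $U_3$ consists of the tail contribution and the powers $y^4,\dots,y^7$ allowed by Eq.\ \eqref{U}. The latter affect only $\zeta^3,\dots,\zeta^6$ in $W$. The remaining terms of $\Pi_3$ contribute $(16V_{4,2}+56)\zeta^7-24\zeta^8$ beyond $\zeta^6$. The tail is evaluated in the Appendix. Altogether,
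\begin{equation}
\label{W}
W=\sum_{k=3}^6b_k\zeta^k+\Big(\frac{932}{3}-\frac{41\pi^2}{4}\Big)\zeta^7-24\zeta^8
-R(\zeta)\ln(1-\zeta)-\frac{128}{5}\zeta^4\sum_{l\ge0}\frac{h_l\,(-\zeta)^l}{(1-\zeta)^{l+1}} .
\end{equation}
Each $h_l$ is the finite sum \eqref{hl}. The four constants $b_k$ are fixed by the 3PN to 6PN orders.

For $n\ge7$ the coefficient of $\nu^{n-3}\ve^n$ in $\ve j^2$ does not involve the $b_k$. It is therefore the same in all prescriptions that satisfy Assumption T. At the 7PN order it equals
\begin{equation}
\label{W7}
W_7=\frac{69044}{231}-\frac{41\pi^2}{4}-\frac{76487552}{10395}\ln2+\frac{3464937}{1540}\ln3+\frac{1953125}{1188}\ln5\simeq215.30 .
\end{equation}

For the energy, Eq.\ \eqref{lag} gives
\[
e_{n,n-3}=\tfrac23[\zeta^n](1-\zeta)^s\big[Q_3+2sQ_1Q_2+\tfrac13s(2s-1)Q_1^3\big].
\]
The $b_k$ enter through $c_{n,3},\dots,c_{n,6}$. They cancel, together with $\ln x$, in the following combination:
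\begin{align}
\label{e74}
e_{7,4}&+\frac{13}{6}e_{6,3}+\frac{65}{24}e_{5,2}+\frac{3211}{1296}e_{4,1}+\frac{55913}{31104}e_{3,0}
\nonumber\\
&=-\frac{13}{3}(W_7-4)-\frac{1144}{135}+\Big(\frac{567125}{1728}-\frac{5863\pi^2}{1152}\Big)-\frac{2249}{128}\simeq-663.69 .
\end{align}
The four terms on the right come from the $\zeta^7$ term of $Q_3$, the replacement of $\ln\ve$, the product $Q_1Q_2$, and $Q_1^3$. The 5PN and 6PN coefficients on the left must be taken in one and the same prescription.

Finally we display the first two orders beyond the 6PN order, as given by Eq.\ \eqref{closed}:
\begin{subequations}
\begin{align}
e_7&=\sum_{k=0}^4e_{7,k}\,\nu^k
+\Big(\frac{350252357}{17915904}-\frac{533533\pi^2}{2985984}\Big)\nu^5
-\frac{79079}{8957952}\nu^6-\frac{55913}{322486272}\nu^7,\\
e_8&=\sum_{k=0}^4e_{8,k}\,\nu^k+\Big(\text{const}+\frac{815}{6}\ln x\Big)\nu^5
-\Big(\frac{229025}{147456}+\frac{2255\pi^2}{24576}\Big)\nu^6
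-\frac{65}{8192}\nu^7-\frac{5}{32768}\nu^8 .
\end{align}
\end{subequations}
The coefficients $e_{7,0}$ and $e_{7,1}$ and all 7PN logarithms are known \cite{KOW15,BFLS20}. Granting Assumption T, Eq.\ \eqref{e74} supplies $e_{7,4}$. The 7PN energy then lacks only the nonlogarithmic parts of $e_{7,2}$ and $e_{7,3}$.

\appendix
\section{The tail at leading order in $1/\nu$}

The nonlocal tail action is $-2E$ times the radiated energy spectrum weighted by $\ln|\omega|$, for all multipoles [Ref.\ \cite{BFLS20}, Eq.\ (2.1)]. We need a version that is Lorentz invariant and polynomial in the masses. Let $T^{\mu\nu}$ be the linear source of the far-zone field and $P^\mu$ its total momentum. Using the Riesz kernel \cite{R49}, define
\begin{equation}
\label{tail}
S_{\rm tail}=-\mathcal I'(0),\qquad
\mathcal I(\eta)\propto\int_{k^0>0}\md^4k\,(-P\cdot k)\,\frac{(-k^2)_+^{\eta-1}}{\Gamma(\eta)}
\Big(T^{\mu\nu}T^*_{\mu\nu}-\tfrac12|T^\mu{}_\mu|^2\Big).
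\end{equation}
At $\eta=0$ the kernel is $\delta(k^2)$, and we normalize $\mathcal I(0)$ to $E$ times the radiated energy.

In the center-of-mass frame, a term of degree $2i$ in $\mathbf k$ is multiplied, relative to $\eta=0$, by
\[
\omega^{2\eta}\,\Gamma(i+\tfrac32)/\Gamma(i+\tfrac32+\eta).
\]
In $\mathcal I'(0)$ it therefore receives the weight
\begin{equation}
\label{weight}
2\,(\ln\omega-O_i)+\text{const},\qquad O_i\equiv\sum_{p=1}^i\frac1{2p+1}.
\end{equation}
So Eq.\ \eqref{tail} has the required nonlocal part. The constant multiplies $\mathcal I(0)$, which is the coefficient of the logarithm and is local. The near-zone logarithm turns $\ln\omega$ into $\ln(\omega r)$ \cite{BFLS20}.

At leading order in $1/\nu$, Sec.\ \ref{results} gives $E^2=1-\zeta$, $r=1/\ve$, $J=\nu\ve^{-1/2}$, and $\Omega^2=\ve^3/E^2$. The energies of the two bodies in Eq.\ \eqref{H} tend to $\pm E\delta/2$. Hence
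\begin{equation}
w^2=-\frac{\zeta}{1-\zeta},\qquad J=-\frac{Ew^2}{\Omega},\qquad(\Omega r)^2=\frac{\ve}{1-\zeta}.
\end{equation}

By Sec.\ \ref{far} the leading source has $k+l\le1$. It is thus supported on the midpoint worldline $\mathbf Z=(w/\Omega)(\cos\varphi,\sin\varphi,0)$, $\varphi=\Omega t$, and contains at most one derivative of a delta function. Being conserved, it is the pole-dipole tensor \cite{P51}
\begin{equation}
T^{\mu\nu}=P^{(\mu}\dot Z^{\nu)}\delta^3(\mathbf x-\mathbf Z)
-\partial_\rho\big[S^{\rho(\mu}\dot Z^{\nu)}\delta^3(\mathbf x-\mathbf Z)\big],
\end{equation}
with $P^\mu=(E,\mathbf 0)$, $S^{0i}=EZ^i$, and $S^{12}=J$.

Take $\omega=m\Omega$ and $\mathbf k=\omega(\sin\theta,0,\cos\theta)$. The spatial components of the $m$th harmonic are averages of $\mathcal A^{(i}\dot Z^{j)}e^{im\varphi-i\xi\cos\varphi}$ over $\varphi$, where
\[
\xi=mw\sin\theta,\qquad \boldsymbol{\mathcal A}=iEmw\,(\cos\varphi,\ \sin\varphi+w\sin\theta,\ 0).
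\]
Up to a common phase, and with $\mathrm J_m=\mathrm J_m(\xi)$ the Bessel function, they are
\begin{equation}
T^{11}=-Em^2w^2(\mathrm J_m/\xi)',\qquad T^{22}=-T^{11}-Ew^2\xi\,\mathrm J_m',\qquad
T^{12}=-iEmw^2\,\mathrm J_m'' .
\end{equation}
With $\sigma\equiv\sin^2\theta$, the standard formula \cite{W72} for the power in this harmonic gives
\begin{align}
\mathcal F_m&=2m^2\Omega^2E^2w^4\Big\langle\big[(2-\sigma)m^2(\mathrm J_m/\xi)'-\xi\,\mathrm J_m'\big]^2
+4m^2(1-\sigma)(\mathrm J_m'')^2\Big\rangle
\nonumber\\
&\equiv\frac{32}{5}\,\Omega^2E^2w^4\sum_{l,i}f_{mli}\,w^{2l}.
\end{align}
Here $f_{mli}$ is the contribution of the power $\sigma^i$, whose angular average is $\langle\sigma^i\rangle=2^ii!/(2i+1)!!$. Only $l\le i\le l+2$ and $m\le l+2$ occur.

The source is planar, so off the light cone the integrand of Eq.\ \eqref{tail} is the same function of $\sigma=(k_1^2+k_2^2)/\omega^2$. The weight \eqref{weight} thus applies with the same index $i$. Define
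\begin{equation}
\label{hl}
h_l\equiv\sum_{m,i}f_{mli}\,(\ln m-O_i).
\end{equation}
The tail then changes $F$ by
\begin{equation}
\Delta F=\frac{64}{5}\Omega^2E^3w^4\sum_lh_lw^{2l}+2E\ln(\Omega r)\sum_m\mathcal F_m .
\end{equation}
At fixed energy $\Delta J=-\Delta F/\Omega$, so $\Delta(\ve j^2)=-2E\,\Delta F/\zeta$. The first term of $\Delta F$ gives the last term of Eq.\ \eqref{W}. The second is proportional to $\ln[\ve/(1-\zeta)]$, and by Eq.\ \eqref{ej} its coefficient is $R/\nu^3$. This proves Eq.\ \eqref{W} under Assumption T.

The Taylor series of $\mathrm J_m$ gives the following sums.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc|ccc}
 &\multicolumn{5}{c|}{\sum_if_{mli}}&\multicolumn{3}{c}{\sum_mf_{mli}}\\
l&m=1&m=2&m=3&m=4&m=5&i=l&i=l+1&i=l+2\\ \hline
0&0&1&&&&\frac52&-\frac53&\frac16\\
1&\frac{25}{224}&-\frac{16}{7}&\frac{1215}{224}&&&\frac{1205}{96}&-\frac{511}{48}&\frac{43}{32}\\
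2&-\frac{281}{6048}&\frac{520}{189}&-\frac{3645}{224}&\frac{1280}{63}&&\frac{3421}{96}&-\frac{543}{16}&\frac{485}{96}\\
3&\frac{4463}{532224}&-\frac{3424}{2079}&\frac{898857}{39424}&-\frac{51200}{693}&\frac{9765625}{152064}&\frac{2493}{32}&-\frac{3835}{48}&\frac{1295}{96}
\end{array}
\]
In either half of the table the rows add up to $1,\frac{13}4,\frac{27}4,\frac{23}2$. These are the first Taylor coefficients of $(1+w^2/4)/(1-w^2)^3$, which is the function required by $R(\zeta)$. This is an independent check of both $R$ and the pole-dipole source. From the table,
\begin{subequations}
\begin{align}
h_0&=\frac7{15}+\ln2,\\
h_1&=\frac{983}{1680}-\frac{16}{7}\ln2+\frac{1215}{224}\ln3,\\
h_2&=-\frac{527}{15120}+\frac{8200}{189}\ln2-\frac{3645}{224}\ln3,\\
h_3&=-\frac{90037}{55440}-\frac{310624}{2079}\ln2+\frac{898857}{39424}\ln3+\frac{9765625}{152064}\ln5 .
\end{align}
\end{subequations}
The $\zeta^7$ coefficient of Eq.\ \eqref{W} is
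\[
\frac{932}{3}-\frac{41\pi^2}{4}-\frac{128}{5}\Big(h_0-3h_1+3h_2-h_3+\frac{11}{48}\Big),
\]
which is Eq.\ \eqref{W7}.

\end{document}
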